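\documentclass[a4paper,10pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\icg}{\mathsf{ICG}}
\newcommand{\two}{\mathsf{ICG}^{[2]}}
\newcommand{\GC}{\mathsf{GC}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Two-loop graphs and the Grothendieck-Teichm\"uller Lie algebra in depth two: a direct proof}
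\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Felder identified the depth two part of the Grothendieck-Teichm\"uller Lie algebra $\grt_1$ with the first cohomology of a complex of two-loop graphs. His proof rests on a theorem of Y. Ihara and N. Takao and on a theorem of L. Schneps. We give a short proof from the definitions which uses neither and recovers both. The isomorphism is given by a closed formula, and its injectivity is read off from one matrix entry of the pentagon equation.

As an application, a dimension count yields M. Felder's second theorem, on the compatibility of T. Willwacher's isomorphism $H^0(\GC)\cong\grt_1$ with the filtrations in depth two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

V. Drinfeld's Grothendieck-Teichm\"uller Lie algebra $\grt_1$ \cite{Drinfeld} is cut out of the free Lie algebra on $x$ and $y$ by three linear equations. Counting all letters gives its weight grading, and counting the letters $y$ gives its depth filtration $\mf^p\grt_1$. For each $k\geq1$ it contains an element $\sigma_{2k+1}$ whose depth one part is $\ad_x^{2k}(y)$. F. Brown showed that, suitably chosen, these generate a free Lie algebra \cite{Brown2012}. Recent preprints prove that they generate all of $\grt_1$ \cite{OpenAI,Willwacher2026}. Neither result is used here.

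Relations appear on passing to the associated graded, beginning with $\{\sigma_3,\sigma_9\}-3\{\sigma_5,\sigma_7\}\in\mf^3\grt_1$. In depth two they were counted by Y. Ihara and N. Takao \cite{Ihara} and by A. Goncharov \cite{Goncharov}, and described in terms of period polynomials by L. Schneps \cite{Schneps}. Y. Ihara and N. Takao also proved that the brackets $\{\sigma_{2i+1},\sigma_{2j+1}\}$ span $\mf^2\grt_1/\mf^3\grt_1$.

M. Felder \cite{Felder} found a graphical model for this quotient. It uses the complex $(C,d_0)$ of hairy $\theta$-shaped graphs studied by J. Conant, J. Costello, V. Turchin and P. Weed \cite{CCTW}. Let $\theta_{2i,2j}$ be the graph with $2i$, $2j$ and $0$ hairs on its three strands and one hair at a branch vertex (Figure \ref{figure:theta}). The purpose of this text is to give a simpler proof of his main theorem.

\begin{theorem*}[\cite{Felder}, Theorem 2.2]
There is a unique linear map $\Phi:\mf^2\grt_1/\mf^3\grt_1\to H^1(C,d_0)$ which sends the class of $\{\sigma_{2i+1},\sigma_{2j+1}\}$ to $\theta_{2i,2j}$ for all $i,j\geq1$. It is an isomorphism.
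\end{theorem*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,0) circle (1.5);
\draw (-2.1,0)--(1.5,0);
\foreach \s in {-1.5,1.5} {\fill (\s,0) circle (0.08);}
\foreach \s in {60,120} {\fill (\s:1.5) circle (0.08); \draw (\s:1.5)--(\s:2);}
\foreach \s in {-0.9,-0.3,0.3,0.9} {\fill (\s,0) circle (0.08); \draw (\s,0)--(\s,0.5);}
\end{tikzpicture}
\caption{The graph $\theta_{2,4}$, encoded by the monomial $u^2v^4$.}\label{figure:theta}
\end{figure}

In \cite{Felder} the map is prescribed on the brackets. One then needs the theorem of Y. Ihara and N. Takao to know that it is defined everywhere, and that of L. Schneps to know that it is well defined and injective. We define it on all elements at once. If the depth two part of $\psi$ is $\sum c_{ab}\ad_x^a(y)\ad_x^b(y)$, then
\begin{equation*}
\Phi(\psi)=\frac16\sum c_{ab}\,\theta_{a,b}.
\end{equation*}
The proof has three steps. A two-line computation gives the value of $\Phi$ on the brackets (Lemma \ref{lemma:bracket}). One matrix entry of the pentagon equation shows that $f=\sum c_{ab}u^av^b$ satisfies $f(u,v)=f(-v,u+v)$, which makes $\Phi$ injective (Proposition \ref{prop:pentagon}). Composing two reflections of the $(u,v)$-plane shows that the $\theta_{2i,2j}$ span, which makes $\Phi$ surjective (Lemma \ref{lemma:span}). Beyond what is needed to state the theorem, the only result we quote is the Poincar\'e-Birkhoff-Witt theorem. The spanning theorem, the classification of the relations and the dimension formula all come out as consequences.

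Several ingredients have a history. The encoding by polynomials and the formula for the bracket are standard \cite{Schneps,BrownDepth}, and the polynomial model of $C$ is that of \cite{CCTW}. The symmetries of $f$ are known as well. They are the linearized double shuffle equations in depth two \cite{IKZ,BrownDepth}, which hold in $\grt_1$ by H. Furusho's theorem \cite{Furusho}. They can also be extracted from the additional equation which V. Drinfeld derives in \cite[Proposition 5.7]{Drinfeld}. Our derivation needs neither result, and we know of no earlier occurrence of it. The idea of testing the pentagon in a representation where several terms drop out is also used, in characteristic two, in \cite{Willwacher2026}. Lemma \ref{lemma:span} is a shortened form of M. Felder's recursion, and similar manipulations are common for period polynomials \cite{GKZ}. A further model of the depth two quotient, which builds on M. Felder's isomorphism, is due to B. Ward \cite{Ward}.

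The proof of the main theorem ends in Section \ref{section:theta}. In a separate last section we apply it to M. Kontsevich's graph complex $\GC$, filtered by the number of vertices minus the maximal valence, and obtain the other theorem of \cite{Felder}.

\begin{theorem*}[\cite{Felder}, Theorem 3.2]
The isomorphism $\omega:H^0(\GC)\to\grt_1$ of T. Willwacher identifies $\mf^2H^0(\GC)/\mf^3H^0(\GC)$ with $\mf^2\grt_1/\mf^3\grt_1$.
\end{theorem*}

For this we quote the construction of $\omega$ from \cite{Willwacher2015}. The Lie bracket of graphs is not needed.

\section{The Grothendieck-Teichm\"uller Lie algebra}

\subsection{Definitions}
Throughout, $\K$ is a field of characteristic zero. Lie polynomials are viewed as elements of the free associative algebra $\K\langle x,y\rangle$.

\begin{definition}
Let $\frakt_4$ be the Lie algebra with generators $t^{i,j}=t^{j,i}$, $1\leq i\neq j\leq4$, and relations $[t^{i,j},t^{k,l}]=0$ and $[t^{i,j}+t^{i,k},t^{j,k}]=0$ for distinct indices. The space $\grt_1$ consists of the Lie polynomials $\psi(x,y)$ with
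\begin{gather}
\psi(x,y)+\psi(y,x)=0,\qquad \psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)=0,\notag\\
\begin{split}
&\psi(t^{1,2},t^{2,3}+t^{2,4})+\psi(t^{1,3}+t^{2,3},t^{3,4})\\
&\qquad=\psi(t^{2,3},t^{3,4})+\psi(t^{1,2}+t^{1,3},t^{2,4}+t^{3,4})+\psi(t^{1,2},t^{2,3}).
\end{split}\label{eq:pentagon}
\end{gather}
Its bracket is $\{\psi,\varphi\}=D_\psi\varphi-D_\varphi\psi+[\psi,\varphi]$, where $D_\psi$ is the derivation with $D_\psi x=0$ and $D_\psi y=[y,\psi]$. The \emph{weight} of a word is its length and its \emph{depth} is its degree in $y$. The subspace $\mf^p\grt_1$ consists of the elements all of whose words have depth at least $p$.
\end{definition}

\begin{remark}
Put $y_a:=\ad_x^a(y)$. The statement of the main theorem presupposes two facts from \cite[\S\S5--6]{Drinfeld}. The space $\grt_1$ is closed under the bracket, and for each $k\geq1$ it contains an element $\sigma_{2k+1}$ of weight $2k+1$ with depth one part $y_{2k}$. We fix any such elements. All maps below are homogeneous, so the results carry over to Lie series on replacing direct sums over the weight by products.
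\end{remark}

\subsection{Brackets in depth two}
For $f=\sum c_{ab}u^av^b\in\K[u,v]$ set $\langle f\rangle:=\sum c_{ab}\,y_ay_b$. This determines $f$, because the lexicographically first word of $y_ay_b$ is $x^ayx^by$. We have
\begin{equation}\label{eq:rules}
[y_a,y_b]=\langle u^av^b-u^bv^a\rangle,\qquad \ad_x\langle f\rangle=\langle(u+v)f\rangle.
\end{equation}
A non-zero Lie word of depth two has the form $\pm\ad_x^c[y_a,y_b]$. Hence the depth two part of any $\psi\in\mf^2\grt_1$ equals $\langle f_\psi\rangle$ for a unique polynomial $f_\psi$, and
\begin{equation}\label{eq:antisym}
f_\psi(u,v)=-f_\psi(v,u).
\end{equation}
By construction, $f_\psi=0$ if and only if $\psi\in\mf^3\grt_1$.

\begin{definition}
Let $R:=\K[u,v,w]/(u+v+w)$, which we identify with $\K[u,v]$. The group $S_3$ acts on $\K[u,v,w]$ and on $R$ by permuting $u,v,w$. An element $f$ is \emph{alternating} if $\pi f=\sgn(\pi)f$ for all $\pi\in S_3$. It is \emph{even} (\emph{odd}) if its monomials have even (odd) total degree. We put $\Alt:=\sum_{\pi\in S_3}\sgn(\pi)\pi$.
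\end{definition}

\begin{lemma}\label{lemma:bracket}
The bracket $\psi=\{\sigma_{2i+1},\sigma_{2j+1}\}$ lies in $\mf^2\grt_1$, and $f_\psi=\Alt(u^{2i}v^{2j})$ in $R$.
\end{lemma}

\begin{proof}
Let $a=2i$ and $b=2j$. The bracket adds degrees in $y$, so $\psi$ equals $\{y_a,y_b\}$ up to words of depth at least three. By \eqref{eq:rules}, and since $b$ is even, $D_{y_a}y_b=\ad_x^b[y_0,y_a]=\langle w^b(v^a-u^a)\rangle$. Therefore
\begin{equation*}
f_\psi=w^b(v^a-u^a)-w^a(v^b-u^b)+u^av^b-u^bv^a=\Alt(u^av^b).\qedhere
\end{equation*}
\end{proof}

\subsection{The pentagon equation in depth two}

\begin{proposition}\label{prop:pentagon}
For every $\psi\in\mf^2\grt_1$, the element $f_\psi\in R$ is even and alternating.
\end{proposition}

\begin{proof}
We may assume that $\psi$ is homogeneous of weight $n$. Write $f=f_\psi$ and $\bar\psi=\langle f\rangle$. It suffices to prove
\begin{equation}\label{eq:rotation}
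f(u,v)=f(-v,u+v).
\end{equation}
Indeed, this says that $f$ is fixed by the substitution $(u,v,w)\mapsto(-v,-w,-u)$. The cube of this substitution is $-1$ and its square is a $3$-cycle. Together with \eqref{eq:antisym}, this gives the claim.

Let $V=\K^3$ and let $E_{rs}\in\gl_3$ be the elementary matrices. The tensor $\Omega=\sum E_{rs}\otimes E_{sr}$ is symmetric and commutes with $g\otimes1+1\otimes g$ for all $g\in\gl_3$. Sending $t^{i,j}$ to $\Omega$, placed in the factors $i$ and $j$, therefore defines a Lie algebra map
\begin{equation*}
\frakt_4\longrightarrow U(\gl_3)\otimes\End(V)\otimes\End(V)\otimes\End(V),
\end{equation*}
familiar from the Knizhnik-Zamolodchikov equations. For $i,j\geq2$, the image of $t^{i,j}$ is the flip $P_{ij}$ of the factors $i$ and $j$.

Filter the target by the degree in $U(\gl_3)$. By the Poincar\'e-Birkhoff-Witt theorem, the associated graded of $U(\gl_3)$ is the polynomial ring in the $E_{rs}$. In each term of \eqref{eq:pentagon}, the first argument has degree at most one and the second has degree zero. As $\psi\in\mf^2\grt_1$, each term has degree at most $n-2$, and only $\bar\psi$ contributes in degree $n-2$. Take this graded component and specialize the commuting variables $E_{rs}$ to the entries of $X=\diag(u,-v,0)$, where $u,v\in\K$. Writing $X_j$ for $X$ acting in the factor $j$, we obtain the following identity of operators on $V^{\otimes3}$:
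\begin{equation}\label{eq:matrix}
\bar\psi(X_2,P_{23}+P_{24})+\bar\psi(X_3,P_{34})=\bar\psi(0,P_{34})+\bar\psi(X_2+X_3,P_{24}+P_{34})+\bar\psi(X_2,P_{23}).
\end{equation}
If $A$ is a diagonal matrix with entries $A_r$, then $\ad_A^a(B)_{rs}=(A_r-A_s)^aB_{rs}$, and so
\begin{equation*}
\bar\psi(A,B)_{rt}=\sum_s f(A_r-A_s,A_s-A_t)\,B_{rs}B_{st}.
\end{equation*}
Denote the basis vector $e_i\otimes e_j\otimes e_k$ by $ijk$, and consider the entry of \eqref{eq:matrix} with $r=123$ and $t=231$. The second and third terms preserve the first index, and the fifth preserves the last index, so these three contribute nothing. In each of the other two, exactly one $s$ has $B_{rs}B_{st}\neq0$, and this product is $1$:
\begin{equation*}
\begin{array}{c|c|c|c|c}
A&B&r,\ s,\ t&A_r,\ A_s,\ A_t&\bar\psi(A,B)_{rt}\\ \hline
X_2&P_{23}+P_{24}&123,\ 321,\ 231&u,\ 0,\ -v&f(u,v)\\
X_2+X_3&P_{24}+P_{34}&123,\ 132,\ 231&u-v,\ u,\ -v&f(-v,u+v)
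\end{array}
\end{equation*}
This proves \eqref{eq:rotation}.
\end{proof}

\section{Two-loop graphs}\label{section:theta}

\subsection{Definitions}
All graphs in this text are taken up to isomorphism and have an ordered set of edges. Reordering the edges multiplies a graph by the sign of the permutation.

\begin{definition}
A \emph{$\theta$-graph} consists of two \emph{branch vertices} joined by three paths, the \emph{strands}. Each inner vertex of a strand carries one \emph{hair}, that is, an edge with a free end. Each branch vertex carries at most one hair. The space $C_i$, $i=0,1,2$, is spanned by the $\theta$-graphs with $i$ hairless branch vertices. The differential $d_0:C_i\to C_{i+1}$ is the sum over all ways of splitting a $4$-valent vertex into two trivalent ones, the new edge being placed last. It thus pushes the hair of a branch vertex onto each strand in turn.
\end{definition}

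Following \cite{CCTW}, we write $u^{k_1}v^{k_2}w^{k_3}$ for the graph with $k_1,k_2,k_3$ hairs on its strands. Its edges are ordered as follows. The hair of the left branch vertex comes first, if present. Then come the three strands with their hairs, each read from left to right, and finally the hair of the right branch vertex, if present. In $C_1$ the branch hair is drawn on the left. We denote by $\theta_{a,b}\in C_1$ the graph $u^av^b$.

For a representation $M$ of $S_3$, let $M_{S_3}$ be its quotient by the relations $\pi m=\sgn(\pi)m$, and let $[m]$ be the class of $m$. Then $\Alt(m)$ depends only on $[m]$, and
\begin{equation}\label{eq:average}
[\Alt(m)]=6[m]\ \text{ for all }m,\qquad \Alt(m)=6m\ \text{ for alternating }m.
\end{equation}

\subsection{Cohomology in degree one}
The next lemma is contained in \cite{CCTW}. We include the proof to fix the signs.

\begin{lemma}\label{lemma:H1}
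The encoding by monomials identifies $H^1(C,d_0)$ with $(R^{\mathrm{even}})_{S_3}$.
\end{lemma}

\begin{proof}
A strand with $k$ hairs is a block of $2k+1$ edges. Exchanging two blocks is an odd permutation, and reversing one has sign $(-1)^k$. In $C_0$ and $C_2$ there is also the left-right reflection. It reverses all three blocks, and in $C_0$ it exchanges the two branch hairs as well. Hence
\begin{equation*}
C_0=(\K[u,v,w]^{\mathrm{odd}})_{S_3},\qquad C_1=\K[u,v,w]_{S_3},\qquad C_2=(\K[u,v,w]^{\mathrm{even}})_{S_3}.
\end{equation*}
At the right vertex of a graph in $C_0$, the pushed hair and the new edge are consecutive, and the pair moves into its block without a sign. The left vertex contributes the same, by reflection. In $C_1$ the new edge first moves to the front past an even number of edges, and again no sign occurs. Thus $d_0[p]=2[(u+v+w)p]$ on $C_0$, and $d_0[p]=[(u+v+w)p^{\mathrm{odd}}]$ on $C_1$.

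By \eqref{eq:average}, the last class vanishes exactly when $(u+v+w)\Alt(p^{\mathrm{odd}})=0$, that is, when $[p^{\mathrm{odd}}]=0$. So the cocycles in $C_1$ are the classes of even polynomials, and the coboundaries are the classes of even multiples of $u+v+w$.
\end{proof}

\begin{lemma}\label{lemma:span}
The classes $\theta_{2i,2j}=[u^{2i}v^{2j}]$ with $i,j\geq1$ span $H^1(C,d_0)$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality in $(R^{\mathrm{even}})_{S_3}$ modulo their span. The monomials $u^{2i}$ and $v^{2j}$ are each fixed by a transposition, so their classes vanish. Hence every polynomial in $u^2$ and $v^2$ is $\equiv0$. For even $p$, one such polynomial is $p(u,v)+p(-u,v)$. Using this and then the transposition $u\leftrightarrow w$, we get
\begin{equation*}
p(u,v)\equiv-p(-u,v)\equiv p(-w,v)=p(u+v,v).
\end{equation*}
Let $a+b$ be even. If $b=0$, we have seen that $u^av^b\equiv0$. If $b\geq1$, the choice $p=u^{a+1}v^{b-1}$ expresses $(a+1)u^av^b$ through monomials with a smaller exponent of $u$. By induction on $a$, all $u^av^b\equiv0$.
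\end{proof}

\subsection{Main theorem and relations among the brackets}

\begin{theorem}\label{thm:main}
The map
\begin{equation*}
\Phi:\mf^2\grt_1/\mf^3\grt_1\longrightarrow H^1(C,d_0),\qquad \psi\longmapsto\tfrac16[f_\psi],
\end{equation*}
is an isomorphism, and it sends $\{\sigma_{2i+1},\sigma_{2j+1}\}$ to $\theta_{2i,2j}$. These brackets span the source, so their images determine $\Phi$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pentagon}, $f_\psi$ is even, so $\Phi$ is defined. Since $f_\psi$ is also alternating, \eqref{eq:average} gives $\Alt(\Phi(\psi))=f_\psi$, so $\Phi$ is injective. By Lemma \ref{lemma:bracket},
\begin{equation*}
\Phi(\{\sigma_{2i+1},\sigma_{2j+1}\})=\tfrac16[\Alt(u^{2i}v^{2j})]=\theta_{2i,2j}.
\end{equation*}
These classes span the target by Lemma \ref{lemma:span}. Hence $\Phi$ is bijective and the brackets span the source.
\end{proof}

The last assertion of the theorem is the spanning result of Y. Ihara and N. Takao. The description of the relations by L. Schneps and the dimension formula follow as well.

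\begin{corollary}
Let $G=\sum a_{ij}(u^{2i}v^{2j}-u^{2j}v^{2i})$. Then $\sum a_{ij}\{\sigma_{2i+1},\sigma_{2j+1}\}$ lies in $\mf^3\grt_1$ if and only if
\begin{equation*}
G(u,v)+G(v,w)+G(w,u)=0\quad\text{for }u+v+w=0.
\end{equation*}
In weight $n\geq2$, the space $\mf^2\grt_1/\mf^3\grt_1$ has dimension $\lfloor\frac{n-2}{6}\rfloor$ if $n$ is even, and vanishes if $n$ is odd.
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lemma:bracket}. By Theorem \ref{thm:main} and \eqref{eq:average}, the second counts the even alternating elements of $R$ of degree $n-2$. Every alternating polynomial is $(u-v)(v-w)(w-u)$ times a symmetric one. The even alternating elements therefore have the basis
\begin{equation*}
(u-v)(v-w)(w-u)\,(uv+vw+wu)^a\,(uvw)^{2b+1},\qquad a,b\geq0,
\end{equation*}
with degrees $6+2a+6b$.
\end{proof}

\begin{remark}
For $\{\sigma_3,\sigma_9\}-3\{\sigma_5,\sigma_7\}$ one finds $G=u^2v^2(v^2-u^2)^3=(uvw)^2\,w(u-v)^3$. The cyclic sum of $w(u-v)^3$ is alternating of degree four, hence zero in $R$. This is the relation in weight $12$.
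\end{remark}

\section{Application to M. Kontsevich's graph complex}

\subsection{Definitions}
In this section, graphs have no multiple edges and no edges from a vertex to itself.

\begin{definition}
The complex $\GC$ is spanned by connected graphs whose vertices are at least trivalent. A graph with $N$ vertices and $k$ edges has degree $2N-k-2$ and weight $k-N+1$. The differential $d$ sums over all ways of splitting a vertex into two, each receiving at least two of its edges, and joining them by a new last edge. The subspace $\mf^p\GC$ is spanned by the graphs all of whose valences are at most $N-p$. A class lies in $\mf^pH^0(\GC)$ if it has a representative in $\mf^p\GC$. We call a graph \emph{irreducible} if it has no cut vertex, and use the same word for linear combinations of such graphs.
\end{definition}

\begin{definition}[\cite{SW}]
An \emph{admissible graph} has external vertices $1,\dots,r$ and unlabeled internal vertices. Each internal vertex is at least trivalent and is joined to an external one by a path. The \emph{components} of the graph are the connected pieces left when the external vertices are removed; an edge between two external vertices counts as a component. The space $\icg(r)$ is spanned by the admissible graphs with one component. With $N$ internal vertices and $k$ edges, the degree is $2N-k+1$ and the weight is $k-N$. The differential $d$ splits vertices as above. An external vertex splits into an external and an internal one, and only the latter has to receive at least two of the old edges.

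Let $\two\subset\icg(1)$ be spanned by the graphs whose internal part has first Betti number two. We give it the differential $d_0$ which splits internal vertices only. If the edges at the external vertex are drawn as hairs, $C$ becomes a subcomplex of $\two$.
\end{definition}

We quote the following from \cite[Theorem 1.1, Section 6 and Appendix F]{Willwacher2015}. The first statement goes back to \cite{CGV}.

\begin{theorem}[T. Willwacher]\label{thm:willwacher}
The irreducible graphs span a quasi-isomorphic subcomplex of $\GC$. There is a weight-preserving isomorphism $\omega:H^0(\GC)\to\grt_1$, computed on an irreducible cocycle $\gamma$ as follows.
\begin{enumerate}
\item Let $\gamma_2\in\icg(2)$ be the sum over all ways of replacing a vertex by the external vertices $1$ and $2$ and distributing its edges among them, at least one to each. Then $\gamma_2=d\xi$ for some $\xi\in\icg(2)$.
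\item Let $T(\gamma)$ be the part of $\xi$ consisting of internally trivalent trees, modulo the IHX relation. It does not depend on $\xi$, as $H(\icg(2))$ is concentrated in weight one \cite{SW}.
\item The element $\omega([\gamma])$ is the image of $T(\gamma)$ under a linear map which sends each tree to a combination of Lie words read from it. Such a word is obtained by taking one leg as the root, and writing $x$ on the remaining legs at one external vertex and $y$ on those at the other.
\end{enumerate}
\end{theorem}

\subsection{Valence and depth}
The following lemma adapts the computation of $H(\icg(r))$ in \cite{SW} so as to keep track of one valence.

\begin{lemma}\label{lemma:acyclic}
Let $L\subset\icg(2)$ be spanned by the graphs in which vertex $2$ is not isolated. Let $L_{\leq a}\subset L$ be spanned by those in which vertex $1$ has valence at most $a$. Then $(L_{\leq a},d)$ is acyclic in every weight $n\geq2$.
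\end{lemma}

\begin{proof}
Splitting vertex $1$ lowers its valence, and all other splittings preserve it. So it suffices to treat $(L,\bar d)$, where $\bar d$ does not split vertex $1$. Let $M\supset L$ be spanned by the admissible graphs with one or more components, each touching vertex $2$, again with the differential $\bar d$. In weight $n\geq2$ write $M=M_1\oplus M_{\geq2}$ according to the valence of vertex $2$. Then $M_1$ is a subcomplex. The part $M_{\geq2}\to M_1$ of $\bar d$ moves all edges at vertex $2$ to a new internal vertex. It is bijective, its inverse being the contraction of the edge at vertex $2$. Hence $M$ is acyclic in weight $n$.

Now filter $M/L$ by the number of components. The graded pieces are the graded symmetric powers $S^k(L,\bar d)$ for $k\geq2$, where the parity of a graph is that of its number of edges. All components have positive weight, so in weight $n$ only weights less than $n$ in $L$ are involved. By induction, the cohomology of $L$ in those weights is spanned by the single edge, which is the only graph of weight one. This class is odd, so its symmetric powers vanish for $k\geq2$. By the K\"unneth formula, $M/L$ is acyclic in weight $n$, and therefore so is $L$.
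\end{proof}

\begin{proposition}\label{prop:filtered}
If $\gamma\in\mf^p\GC$ is an irreducible cocycle of degree zero, then $\omega([\gamma])\in\mf^p\grt_1$.
\end{proposition}

\begin{proof}
Let $\gamma\neq0$ have weight $n$. Its graphs have $n+1\geq4$ vertices, of valence at most $n+1-p$. Thus $\gamma_2\in L_{\leq n-p}$, and by Lemma \ref{lemma:acyclic} we may choose $\xi\in L_{\leq n-p}$. The IHX relation preserves the number of legs at each external vertex. So $T(\gamma)$ has no part with more than $n-p$ legs at vertex $1$, and by symmetry the same holds for vertex $2$. Every word of $\omega([\gamma])$ therefore has $n$ letters, of which at most $n-p$ are $x$.
\end{proof}

\subsection{Comparison of the depth two quotients}
The first half of the next lemma is due to \cite{CCTW}. We give the proof for our conventions.

\begin{lemma}\label{lemma:twoloop}
The inclusion $C\subset\two$ is a quasi-isomorphism. In a non-zero graph of degree zero in $\two$, every internal vertex is adjacent to the external vertex and has smaller valence than it.
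\end{lemma}

\begin{proof}
A vertex carries at most one hair, so the internal part has no univalent vertices. It is therefore a subdivided theta, dumbbell or figure eight, and the degree is the number of hairless internal vertices. Regard a figure eight as a dumbbell whose bridge is a single vertex. Reversing a loop with $k$ hairs away from its base vertex has sign $(-1)^k$. Hence $k$ is even and at least two in a non-zero graph, and the terms of $d_0$ which push a hair onto a loop vanish.

It follows that $\two/C$ is the space of coinvariants, under the exchange of the loops, of a direct sum of complexes indexed by the two loops and by the number $l$ of hairs on the bridge, ends included. For $l=0$ this complex has the form $\K\to\K$, from the figure eight to the dumbbell. For $l\geq1$ it has the form $\K\to\K^2\to\K$, with zero, one and two hairless ends. All these arrows are non-zero, so $\two/C$ is acyclic.

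In degree zero every internal vertex carries a hair. A non-zero theta has three different numbers of hairs on its strands, hence at least five hairs in all, and a non-zero dumbbell has at least six. In both cases the internal valences are at most four. Exchanging two equal loops of a figure eight is odd. So a non-zero figure eight has at least $2+4+1=7$ hairs, while its internal valences are at most five.
\end{proof}

\begin{theorem}\label{thm:second}
The map $\omega$ induces an isomorphism $\mf^2H^0(\GC)/\mf^3H^0(\GC)\to\mf^2\grt_1/\mf^3\grt_1$.
\end{theorem}

The map $\lambda$ below, and the idea of making the external vertex internal again, come from \cite[Section 3]{Felder}, where the latter is applied to brackets of wheel classes.

\begin{proof}
Fix the weight $n$ and write $H^0=H^0(\GC)$. A graph of degree zero lies in $\mf^p\GC$ if and only if its valences are at most $n+1-p$. A graph of degree $-1$ has $n$ vertices, hence valences at most $n-1$. The two vertices created by a splitting have smaller valence than the vertex they replace. So all coboundaries of degree zero lie in $\mf^2\GC$, and so does every representative of a class in $\mf^2H^0$.

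\emph{Step 1: $\omega(\mf^2H^0)=\mf^2\grt_1$.} The inclusion $\subset$ follows from Proposition \ref{prop:filtered}. An irreducible graph of degree zero outside $\mf^2\GC$ has a vertex adjacent to all others. Its complement is connected, with $n$ vertices, $n$ edges and valences at least two, so it is a cycle and the graph is a wheel. For even $n$ the wheel vanishes, because a reflection acts on its edges by $n-1$ transpositions. Thus $\mf^2H^0$ has codimension at most one in $H^0$ for odd $n\geq3$, and equals $H^0$ otherwise. Since $\sigma_n\notin\mf^2\grt_1$ for odd $n\geq3$, the inclusion is an equality.

\emph{Step 2: a map to $H^1(C,d_0)$.} For a graph $\Gamma$ of weight $n$, let $\lambda(\Gamma)\in\two$ be the sum over all ways of marking as external a vertex of valence $n-1$ with connected complement. Suppose the valences of $\Gamma$ are at most $n-1$. Then no splitting creates such a vertex, and splitting one vertex changes neither the valence of another nor the connectedness of its complement. Hence $\lambda(d\Gamma)=d_0\lambda(\Gamma)$. This applies in degree $-1$, and to $\mf^2\GC$ in degree zero. By Lemma \ref{lemma:twoloop} we obtain a map
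\begin{equation*}
\lambda:\mf^2H^0\longrightarrow H^1(\two)=H^1(C,d_0),
\end{equation*}
and it vanishes on $\mf^3H^0$.

\emph{Step 3: every class in $\ker\lambda$ has an irreducible representative in $\mf^3\GC$.} We may assume $n\geq4$, since otherwise $\mf^2H^0=0$. Let $\gamma$ be an irreducible representative, and write $\lambda(\gamma)=d_0\beta$, where $\beta$ has $n-1$ hairs. Let $\beta'\in\GC$ be obtained by making the external vertex internal. By Lemma \ref{lemma:twoloop}, the graphs of $\beta'$ are cones over connected graphs, hence irreducible, and $\lambda(\beta')=\beta$. So $\tilde\gamma:=\gamma-d\beta'$ is irreducible and $\lambda(\tilde\gamma)=0$ in $\two$. For an irreducible graph $\Gamma$, the element $\lambda(\Gamma)'$ is $\Gamma$ multiplied by its number of vertices of valence $n-1$. Hence no graph of $\tilde\gamma$ has such a vertex, and $\tilde\gamma\in\mf^3\GC$.

\emph{Step 4: counting dimensions.} By Steps 2 and 3, $\ker\lambda=\mf^3H^0$, and Proposition \ref{prop:filtered} gives $\omega(\mf^3H^0)\subset\mf^3\grt_1$. Together with Step 1, this yields an injection $\lambda$ and a surjection $\omega$,
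\begin{equation*}
H^1(C,d_0)\xleftarrow{\ \lambda\ }\mf^2H^0/\mf^3H^0\xrightarrow{\ \omega\ }\mf^2\grt_1/\mf^3\grt_1.
\end{equation*}
On the left, weight $n$ corresponds to $n-1$ hairs, that is, to polynomials of degree $n-2$. By Theorem \ref{thm:main}, the two outer spaces have the same finite dimension in weight $n$. Both maps are therefore isomorphisms.
\end{proof}

\end{document}
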